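\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\conv}{conv}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Multitangent hyperplanes to algebraic and tropical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

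\begin{abstract}
We prove a lifting theorem, with explicit multiplicities, for tropical multitangent hyperplanes to varieties of any dimension and codimension. We use it to decide a conjecture of Ilten and Len on transverse crossings of the tropical dual variety: the conjecture is false as stated, and holds, counting multiplicities, outside an explicit polyhedral set. For a general hypersurface of large degree in $\PP^n$ with smooth tropicalization, and under a bound on the size of certain cells, we show that almost all $n$-tangent hyperplanes correspond bijectively to $n$-element sets of vertices. It follows that almost all of them can be made rational over $\RR$, over $\QQ_\ell$, or over any large field of characteristic zero.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $X\subsetneq\PP^n$ be an irreducible variety, $n\geq2$. Let $W\subset\PP^n\times(\PP^n)^*$ be its conormal variety and $X^*$ its dual. We say that a hyperplane $H$ is \emph{tangent at} $x$ if $(x,H)\in W$, and that it is \emph{$j$-tangent} if it is tangent at $j$ distinct points. One expects finitely many $n$-tangent hyperplanes. Classical instances are the bitangents of plane curves and the tritangent planes of space curves and surfaces. When $X$ is toric, its multitangent hyperplanes are the hypersurfaces with several singular points.

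Ilten and Len described $\trop(X^*)$ for tropically smooth plane curves and surfaces \cite{IL}, and proposed that multitangent hyperplanes can be read off from it. Suppose that near a point $p$, the tropical dual is a union of $n$ affine hyperplanes, with linearly independent primitive normals $m_1,\ldots,m_n$ and weights $w_1,\ldots,w_n$. We call $p$ a \emph{transverse crossing} of multiplicity
\[
k=w_1\cdots w_n\,|\det(m_1,\ldots,m_n)|.
\]
For a tropically smooth hypersurface $X$, \cite[Conjecture 10.2]{IL} predicts that such a point is the tropicalization of $k$ distinct $n$-tangent hyperplanes. We study the two questions behind this conjecture. How many lifts does a tropical multitangent have? And how many of the algebraic multitangents are found in this way?

We work over a complete algebraically closed field $\KK$ with value group $\RR$ and residue field $\kk$ of characteristic zero, for example the Hahn series $\CC((t^{\RR}))$. Every field allowed in \cite{IL} embeds in such a field. The hyperplanes we count are isolated solutions, so enlarging an algebraically closed field does not change them. Let $T=\Gm^n$, and let $\trop=-\val$ coordinatewise. A point $y\in T$ of the dual torus is the hyperplane $H_y=V(1+\sum y_ix_i)$.

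We always assume that $X^\circ=X\cap T$ is nonempty and \emph{sch\"on}, meaning that all its initial degenerations are smooth \cite{HK}. This includes tropically smooth varieties of any codimension, toric varieties, and linear spaces. Fix a polyhedral structure on $\trop(X)$ such that, along the relative interior of each cell $\sigma$, the initial degeneration $\init_\sigma X$ is constant and invariant under the subtorus $T_\sigma$ parallel to $\sigma$. The Gr\"obner structure will do. For a hypersurface we use the one dual to the Newton subdivision.

Here is our approach. We do not solve the equations for tangency. Instead we cut the part of $X^*$ lying over $p$ into analytic \emph{sheets}, according to the tropical position of the point of contact. Under a combinatorial condition, a sheet reduces to a union of parallel cosets of a subtorus, and such sheets are easy to intersect. The degree of a sheet is a number of critical points. Perturbing the covector that defines them moves them to vertices, where they can be counted over the residue field.

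We state our results in \S\ref{sec:r1} and \S\ref{sec:r2}, and discuss related work in \S\ref{sec:related}. In \S\ref{sec:tan} we reduce tangencies to the residue field. We construct the sheets in \S\ref{sec:sheets}, compute their degrees in \S\ref{sec:mult}, and intersect them in \S\ref{sec:lift}. Hypersurfaces of large degree are treated in \S\ref{sec:hyp}. In \S\ref{sec:future} we describe what remains open.

\subsection{Results: lifting}\label{sec:r1}
Let $P=V(1+z_1+\cdots+z_n)\subset T$ and $\Lambda=\trop(P)$. For $J\subset\{0,\ldots,n\}$ with $\#J\geq2$, the cone $\tau_J$ of $\Lambda$ consists of those $v$ for which $v_i=\max(v_0,\ldots,v_n)$ for all $i\in J$. Here $v_0=0$. If $\trop(y)=p$, then $\trop(H_y)=\Lambda_p:=\Lambda-p$.

For a cell $\sigma$, let $\langle\sigma\rangle$ be the parallel linear space and $N_\sigma=\langle\sigma\rangle\cap\ZZ^n$. For $u\in\trop(X)\cap\Lambda_p$, let $\sigma_u$ be the smallest cell of $\trop(X)$ containing $u$, and $\tau_u$ the smallest cone of $\Lambda$ containing $u+p$. Put $L_u=\langle\sigma_u\rangle+\langle\tau_u\rangle$.

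\begin{defn}
The \emph{tangency set} of $p$ is the closed polyhedral set
\[
\Tan(p)=\{u\in\trop(X)\cap\Lambda_p\ |\ L_u\neq\RR^n\}.
\]
A connected component $C$ of $\Tan(p)$ is \emph{simple} if $\dim L_u=n-1$ for all $u\in C$.
\end{defn}

The space $L_u$ can only shrink when $u$ passes to a face. Hence on a simple component it is a constant hyperplane $m_C^\perp$. We call the primitive covector $m_C$, defined up to sign, the \emph{normal} of $C$. A \emph{vertex} of $C$ is a point $u\in C$ with $\dim\sigma_u+\dim\tau_u=n-1$. If $C$ is simple and bounded, its \emph{weight} is
\begin{equation}\label{eqn:w}
w(C)=\sum_{u\ \text{vertex of}\ C}g(\sigma_u)\cdot[\,m_C^\perp\cap\ZZ^n:N_{\sigma_u}+N_{\tau_u}\,].
\end{equation}
Here $g(\sigma)$ is the degree of the logarithmic Gauss map of $\init_\sigma X/T_\sigma$, see \S\ref{sec:basics}. It equals $1$ for tropically smooth hypersurfaces and for toric varieties. For such a component, set
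\[
D_C=\{y\in T\ |\ \trop(y)=p,\ H_y\text{ is tangent at some }x\in X^\circ\text{ with }\trop(x)\in C\}.
\]

\begin{thm}[See \S\ref{sec:inter}]\label{thm:lift}
Let $C_1,\ldots,C_j$ be bounded simple components of $\Tan(p)$, with normals $m_1,\ldots,m_j$. Each $D_{C_a}$ is a (possibly empty) analytic hypersurface in $\trop^{-1}(p)$. Let $Y\subset T$ be a sch\"on variety of dimension $j$. Suppose that $p$ is an isolated point, of tropical multiplicity $\mu$, in the intersection of $\trop(Y)$ with the hyperplanes $p+m_a^\perp$. Then $Y\cap D_{C_1}\cap\cdots\cap D_{C_j}$ is finite, of length
\[
\mu\cdot w(C_1)\cdots w(C_j).
\]
In particular, let $j=n$ and let the normals be linearly independent. Counted with multiplicity, exactly
\[
|\det(m_1,\ldots,m_n)|\cdot w(C_1)\cdots w(C_n)
\]
hyperplanes tropicalize to $\Lambda_p$ and have a point of tangency over each $C_a$.
\end{thm}

No genericity of the coefficients of $X$, or of their valuations, is required.

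\begin{ex}
Let $X$ be a tropically smooth hypersurface. Suppose that each $C_a$ is a bounded cell of $\trop(X)$ lying in the relative interior of a facet of $\Lambda_p$, and that the normals are independent. Then the determinant is $\pm1$, and $w(C_a)$ is the number of vertices of $C_a$. A tropical line containing two such edges has $4$ lifts, in agreement with \cite{LM}. A tropical plane containing three such hexagons has $216$.
\end{ex}

Taking $X$ to be toric gives a correspondence theorem for hypersurfaces with several singular points, in any dimension. Let $A$ be a set of $n+1$ points affinely generating $\ZZ^r$. The point $p$ induces a subdivision of $A$, whose cells we regard as subsets of $A$. Call a circuit $Z$ \emph{separated} if it is a cell, it is not contained in the boundary of $\conv A$, and no cell containing $Z$ supports a second independent affine relation. Let $m_Z$ be the primitive relation on $Z$, and let $\ZZ(S-S)$ be the lattice generated by the differences of elements of a cell $S$.

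\begin{cor}[See \S\ref{sec:inter}]\label{cor:severi}
Let $Z_1,\ldots,Z_j$ be separated circuits. Let $Y$ be a $j$-dimensional linear system of Laurent polynomials with support $A$. Suppose that $p$ is an isolated point, of multiplicity $\mu$, in the intersection of $\trop(Y)$ with the hyperplanes $p+m_{Z_a}^\perp$. Counted with multiplicity, exactly
\[
\mu\cdot\prod_{a=1}^j\ \sum_{\substack{S\supset Z_a\\ S\ \text{maximal cell}}}[\,\ZZ^r:\ZZ(S-S)\,]
\]
members of $Y$ tropicalize to $p$ and have a singular point over the cell dual to each $Z_a$.
\end{cor}

Some hypothesis like simplicity is needed. Indeed, the conjecture of Ilten and Len fails for one of their own examples.

\begin{ex}[A counterexample]\label{ex:counter}
Consider the tropically smooth cubic
\[
X=V(x_0^2x_1+x_0x_2^2+x_0x_1x_2+t^2x_1^2x_2+tx_1x_2^2),
\]
which is the curve $X_2$ of \cite[Example 1.2]{IL}. The sextic $F$ defining $X^*$ is computed there. Substituting into it gives
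\[
F(1,t^2s_1,ts_2)=t^6(1-s_1)^2(1-s_2)^2+O(t^7).
\]
So $p=(-2,-1)$ is a transverse crossing of multiplicity $4$. However, an irreducible cubic has no bitangents, by B\'ezout's theorem.

The two branches of the crossing come from the edges of $\trop(X)$ that join $(2,1)$ to $(1,1)$ and to $(2,0)$. These edges meet at the vertex of $\Lambda_p$. They therefore lie in a single component of $\Tan(p)$, which is not simple.
\end{ex}

Let $\mathcal E$ be the union of the polyhedra $\tau-\sigma$, over all cells $\sigma$ of $\trop(X)$ and cones $\tau$ of $\Lambda$ with $\dim(\langle\sigma\rangle+\langle\tau\rangle)\leq n-2$. If $p\notin\mathcal E$, then every component of $\Tan(p)$ is simple. For a plane curve, $-\mathcal E$ is the set of vertices of $\trop(X)$.

\begin{thm}[See \S\ref{sec:conj}]\label{thm:conj}
Let $p\notin\mathcal E$ be a transverse crossing of $\trop(X^*)$ of multiplicity $k$. Then at least $k$ hyperplanes, counted with multiplicity, tropicalize to $\Lambda_p$ and are tangent to $X$ at $n$ linearly independent points. If $X$ is a general hypersurface of degree $d\geq3$, then there are $k$ distinct such hyperplanes.
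\end{thm}

Here and below, \emph{general} refers to a fixed dense Zariski open set in the space of hypersurfaces of degree $d$, given in Lemma \ref{lem:general}. Let $\Delta$ be the standard simplex. Every smooth tropical hypersurface with Newton polytope $d\Delta$ has lifts in this set.

\subsection{Results: hypersurfaces of large degree}\label{sec:r2}
We now turn to the second question. A smooth tropical hypersurface with Newton polytope $d\Delta$ has $d^n$ vertices. Let $M$ be the largest number of vertices of a cell on which some difference $u_i-u_j$ is constant, where $0\leq i<j\leq n$ and $u_0=0$. For plane curves, $M\leq2$. For the standard alcove triangulation of $d\Delta$, we have $M\leq(n+1)!$ for all $d$.

\begin{thm}[See \S\ref{sec:proofs}]\label{thm:corr}
There is a constant $c_n$, depending only on $n$, with the following property. Let $X$ be a general hypersurface of degree $d\geq2n-1$, with Newton polytope $d\Delta$ and with $\trop(X)$ smooth. After removing at most $c_nMd^{n^2-1}$ elements from each side, there is a bijection
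\[
\{n\text{-element sets of vertices of }\trop(X)\}\longleftrightarrow\{n\text{-tangent hyperplanes of }X\}.
\]
It sends each set to a lift of the unique tropical hyperplane containing that set.
\end{thm}

The left side has $\binom{d^n}{n}\sim d^{n^2}/n!$ elements. So if $M=o(d)$, the theorem locates all but a vanishing proportion of the $n$-tangent hyperplanes.

The same argument has an arithmetic consequence. A field $F$ is \emph{large} if every $F$-variety with an $F((t))$-point has an $F$-point \cite[Proposition 1.1]{Pop}. Examples are $\RR$, $\QQ_\ell$, and the field of totally real numbers.

\begin{thm}[See \S\ref{sec:proofs}]\label{thm:large}
Fix $n$, and let $F$ be a large field of characteristic zero. For each $d\geq2n-1$ there is a smooth hypersurface of degree $d$ in $\PP^n_F$ with $(1+O(1/d))\,d^{n^2}/n!$ hyperplanes that are $n$-tangent over $\overline F$, all but $O(d^{n^2-1})$ of which are defined over $F$ together with each of their points of tangency.
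\end{thm}

\subsection{Related work}\label{sec:related}
Len and Markwig found the lifting multiplicities for bitangents of generic tropically smooth plane curves \cite{LM}. Cueto, Len, Markwig and Ren treat tritangent planes of space sextics \cite{CLMR}. Both papers list the local types of tangency and solve the equations for each type. They also cover some types that are not simple. Tropical duals of complete intersection curves are studied in \cite{IL2}.

For $j=1$, Corollary \ref{cor:severi} is part of the known description of the $A$-discriminant \cite{GKZ,DFS}. For surfaces through points in Mikhalkin position, lifts with one node are counted by Markwig, Markwig and Shustin \cite{MMS}. Lifts with several distant nodes are counted in their work with Shaw \cite{MMSS}; see also \cite{BG} for separated nodes on cubic surfaces.

The conservation of number that we use goes back, in the tropical setting, to Osserman and Payne \cite{OP} and Rabinoff \cite{Rab}. The idea that the critical points over a polytope are counted by its vertices also appears in toric mirror symmetry \cite{FOOO}.

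\section{Tropical Tangencies}\label{sec:tan}

\subsection{Tropical basics}\label{sec:basics}
We refer to \cite{MS} for background. Let $R$ be the valuation ring of $\KK$, and fix a splitting $a\mapsto t^a$ of the valuation. The initial degeneration $\init_uX$ is the special fiber of the closure $\mathcal X_u$ of $t^uX^\circ$ in $T_R$. If $\trop(x)=u$, we write $\bar x\in T(\kk)$ for the reduction of $t^ux$.

We trivialize the cotangent bundle of $T$ by the forms $dx_i/x_i$. The conormal space of $X^\circ$ at $x$ is then a subspace $N^*_xX\subset\KK^n$. The \emph{reduction} of a subspace $V\subset\KK^n$ is the image of $V\cap R^n$ in $\kk^n$. For a cell $\sigma$, the annihilator $\sigma^\perp$ of $\langle\sigma\rangle$ is defined over $\QQ$. We use the same symbol for its extensions to $\RR$ and to $\kk$.

\begin{lemma}\label{lem:red}
Let $x\in X^\circ$ and $u=\trop(x)$. Then $X^\circ$ is smooth at $x$. The reduction of $N_x^*X$ is the conormal space of $\init_uX$ at $\bar x$, and it lies in $\sigma_u^\perp$.
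\end{lemma}
\begin{proof}
The scheme $\mathcal X_u$ is flat and finitely presented over $R$, with smooth special fiber. So it is smooth over $R$ along that fiber. There its conormal sheaf is a subbundle of the cotangent bundle of $T_R$, compatible with base change. Evaluating at the $R$-point $t^ux$ gives the first two claims. The last holds because $\init_uX$ is invariant under $T_{\sigma_u}$.
\end{proof}

Thus the conormal bundle of $\init_\sigma X$ maps to $\sigma^\perp$. The bundle has dimension $n$, the target has dimension $n-\dim\sigma$, and the map is $T_\sigma$-invariant. Over a general point, the map is therefore smooth and its fiber is a finite union of cosets of $T_\sigma$. We define $g(\sigma)$ to be the number of these cosets. By \cite{FK}, it equals $|\chi(\init_\sigma X/T_\sigma)|$.

Suppose that $\init_\sigma X=V(\sum_{a\in S}c_ax^a)$ for a unimodular simplex $S$. A conormal vector has the form $\sum\lambda c_ax^a\cdot a$, where $\sum c_ax^a=0$. It determines the numbers $\lambda c_ax^a$, and hence determines $x$ modulo $T_\sigma$. So $g(\sigma)=1$. This applies in particular to each cone of $\Lambda=\trop(P)$.

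\subsection{Reducing a tangency}
Let $x\in X^\circ$ and $y\in T$, and put $z=xy$. Then $x\in H_y$ if and only if $z\in P$. In that case, the conormal line of $H_y$ at $x$ and that of $P$ at $z$ are both spanned by $(z_1,\ldots,z_n)$. So $H_y$ is tangent at $x$ if and only if
\begin{equation}\label{eqn:tan}
z\in P\qquad\text{and}\qquad(z_1,\ldots,z_n)\in N^*_xX.
\end{equation}
The point $(x_1y_1:\cdots:x_ny_n)\in\PP^{n-1}$ is defined for every $(x,H_y)\in W$ with $y\in T$, even when $x\notin T$. Let $\gamma(x,y)\in\PP^{n-1}(\kk)$ be its reduction.

\begin{lemma}\label{lem:tan}
Suppose that $\trop(y)=p$, and that $H_y$ is tangent at $x\in X^\circ$. Then $u=\trop(x)$ lies in $\Tan(p)$. If $u$ lies in a simple component $C$ with normal $m$, then $\gamma(x,y)=[m]$, and $\bar y^{\,m}$ belongs to a finite set $\Xi_C\subset\kk^*$ that does not depend on $x$ or $y$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:red} to $X$ and to $P$. By \eqref{eqn:tan}, the line $\gamma(x,y)$ is conormal to $\init_uX$ at $\bar x$ and to $\init_{u+p}P$ at $\bar z$. It therefore lies in $\sigma_u^\perp\cap\tau_u^\perp=L_u^\perp$. This proves that $u\in\Tan(p)$, and that $\gamma(x,y)=[m]$ if $u\in C$.

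In the latter case, $\bar x$ and $\bar z$ are critical points of the character $m$ on the smooth varieties $\init_uX$ and $\init_{u+p}P$. In characteristic zero, a function on a smooth variety has finitely many critical values. Only finitely many initial degenerations occur, and $\bar y^{\,m}=\bar z^{\,m}/\bar x^{\,m}$.
\end{proof}

\section{Sheets}\label{sec:sheets}

\subsection{Decomposing the dual variety}
Fix $p$, and let $U=\trop^{-1}(p)$, an affinoid domain in the Berkovich space $T^{\an}$. If $X^*\cap T$ is not a hypersurface, we declare all sheets to be empty. For the rest of this section, assume that $D=X^*\cap T$ is a hypersurface.

By biduality, $W\to X^*$ is birational \cite[Chapter 1]{Tev}. So there is a dense open set $D^\circ\subset D$ over which it is an isomorphism, and on which the point of contact is a morphism $x:D^\circ\to X^\circ$.

Let $B$ be an irreducible component of $D^{\an}\cap U$. It has dimension $n-1$, so the points of $B$ outside $D^\circ$ form a proper analytic subset. The complement $B^\circ$ of this subset is irreducible, and hence connected \cite[\S2]{Con}. The map $\trop\circ\,x:B^\circ\to\RR^n$ is continuous. By Lemma \ref{lem:tan} and the density of $\KK$-points, it takes values in $\Tan(p)$. Its image thus lies in a single component.

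\begin{defn}
The \emph{sheet} $\mathcal D_C$ of a component $C$ of $\Tan(p)$ is the union of those $B$ for which $B^\circ$ maps into $C$.
\end{defn}

The sheets cover $D^{\an}\cap U$, and no two of them share an irreducible component.

\begin{lemma}\label{lem:contact}
Let $C$ be simple, with normal $m$. For each $\KK$-point $y$ of $\mathcal D_C$, the hyperplane $H_y$ is tangent at a point $x$ with $\gamma(x,y)=[m]$. If $C$ is bounded, then the set of $\KK$-points of $\mathcal D_C$ is $D_C$.
\end{lemma}
\begin{proof}
Let $W_U$ be the part of $W^{\an}$ over $U$. The points over $D^\circ$ form a dense Zariski open subset of each irreducible component of $W_U$. So these components correspond bijectively to the components $B$. Let $W_C$ be the union of those that correspond to $\mathcal D_C$. The map $W_C\to\mathcal D_C$ is proper with dense image, so it is surjective.

Every $\KK$-point of $W_C$ is a limit, in the valuation topology, of $\KK$-points of $W_C$ lying over $D^\circ$. At those points $\trop(x)\in C$ and $\gamma=[m]$. Since $\gamma$ is locally constant in this topology, the first claim follows. If $C$ is bounded, then $\trop^{-1}(C)$ is closed in $\PP^n(\KK)$, so $\trop(x)\in C$ at every $\KK$-point of $W_C$.

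Conversely, let $(x,H_y)\in W_U(\KK)$ with $\trop(x)\in C$. All nearby points have the same value of $\trop(x)$. So every component of $W_U$ through this point belongs to $W_C$.
\end{proof}

\subsection{Equations for simple sheets}
Let $C$ be simple, with normal $m$. Complete $m$ to a lattice basis, and evaluate the resulting characters at $t^py$. This gives coordinates $s_1,\ldots,s_n$ on $U$ with $s_1=(t^py)^m$. Let $U'$ be the affinoid torus with coordinates $s_2,\ldots,s_n$.

\begin{prop}\label{prop:eq}
The ideal of $\mathcal D_C$ is generated by a monic polynomial $G_C\in\mathcal O(U')[s_1]$ whose coefficients have norm at most one. Its reduction $\bar G_C$ is a product of factors $s_1-c$ with $c\in\kk^*$.
\end{prop}
\begin{proof}
It suffices to treat one irreducible component $B$ of $\mathcal D_C$. Choose a monic $Q\in R[s_1]$ whose reduction has $\Xi_C$ as its set of roots. By Lemma \ref{lem:tan}, we have $|Q|<1$ on $B^\circ(\KK)$, and hence on its closure $B(\KK)$. By the maximum modulus principle, $Q$ vanishes in the reduction of $\mathcal O(B)$.

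A homomorphism of affinoid algebras is finite if and only if its reduction is finite \cite[6.3.5]{BGR}. So the reduction of $\mathcal O(B)$ is finite over $\kk[s_1^\pm,\ldots,s_n^\pm]/(\bar Q)$, and hence over $\kk[s_2^\pm,\ldots,s_n^\pm]$. By the same result, $\mathcal O(U')\to\mathcal O(B)$ is finite. It is injective, since both are domains of dimension $n-1$.

As $\mathcal O(U')$ is normal, the minimal polynomial $G$ of $s_1$ has coefficients in $\mathcal O(U')$. The inclusion $\mathcal O(U')[s_1]/(G)\subset\mathcal O(B)$ is finite. So for each $y'\in U'(\KK)$, every root of $G(y',s_1)$ is a value of $s_1$ on $B$. Such a root is a unit with reduction in $\Xi_C$. Hence the coefficients of $G$ have norm at most one, and its constant term is a unit. The coefficients of $\bar G$ take finitely many values on a connected torus, so they are constant. Finally, $\mathcal O(U)/(G)=\mathcal O(U')[s_1]/(G)$ injects into $\mathcal O(B)$, so $G$ generates the ideal of $B$.
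\end{proof}

We call $\deg G_C$ the \emph{degree} of the sheet. An empty sheet has degree zero.

\begin{cor}\label{cor:local}
If all components of $\Tan(p)$ are simple, then near $p$ there is an equality of tropical cycles
\[
\trop(X^*)=\sum_C\deg(\mathcal D_C)\cdot(p+m_C^\perp).
\]
\end{cor}
\begin{proof}
On $U$, a reduced equation of $D$ is a unit times $\prod_CG_C$. So its initial form at $p$ is a monomial times $\prod_C\bar G_C$.
\end{proof}

\section{Multiplicities}\label{sec:mult}

\begin{prop}\label{prop:weight}
If $C$ is simple and bounded, then $\deg\mathcal D_C=w(C)$, and $D_C$ is the set of $\KK$-points of $\mathcal D_C$. This holds whether or not $X^*\cap T$ is a hypersurface.
\end{prop}

\begin{proof}
Let $m=m_C$. Choose $\eta\in\ZZ^n$ with $\langle m,\eta\rangle=1$, and choose the coordinates $s_2,\ldots,s_n$ to be invariant under the one-parameter subgroup $s\mapsto s^\eta$. Fix any $y_0\in U(\KK)$. We will count the tangent hyperplanes in the family $y=s^\eta y_0$.

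Write $z=s^\eta y_0x$, and define
\[
V=\{(x,s,\alpha,\zeta)\ |\ x\in X^\circ,\ s\in\Gm,\ z\in P,\ \alpha\in N_x^*X,\ \zeta\in N_z^*P\},
\]
\[
\Phi:V\to\mathbb A^{n+1},\qquad\Phi=\phi(\alpha,\zeta):=(\alpha+\zeta,\ \langle\zeta,\eta\rangle).
\]
The scheme $V$ is cut out by the single equation $1+\sum z_i=0$ in a smooth variety of dimension $n+2$. By \eqref{eqn:tan}, the fiber $\Phi^{-1}(0,1)$ is the scheme of pairs $(x,s)$ such that $H_y$ is tangent at $x$ and $\sum z_i\eta_i\neq0$.

\emph{Step 1: localization.} For a cell $\sigma$ of $\trop(X)$ and a cone $\tau$ of $\Lambda$, consider the closed polyhedron
\[
\{(u,r)\in\RR^n\times\RR\ |\ u\in\sigma,\ u+p+r\eta\in\tau\}.
\]
Call $(\sigma,\tau)$ \emph{adjacent} if this polyhedron meets $C\times\{0\}$. Since $C$ is compact, $C\times\{0\}$ has a compact polyhedral neighborhood $\mathcal N$ that meets only the polyhedra of adjacent pairs.

For an adjacent pair we have $\sigma^\perp\cap\tau^\perp\subset\kk m$. Since $\langle m,\eta\rangle=1$, the linear map $\phi$ is injective on $\sigma^\perp\times\tau^\perp$. Let $I_{\sigma\tau}\subset\kk^{n+1}$ be its image. Choose a principal open neighborhood $\Omega$ of $(0,1)$ in $\mathbb A_\kk^{n+1}$ that is disjoint from each $I_{\sigma\tau}$ not containing $(0,1)$. The points of the closed unit polydisc that reduce into $\Omega$ form a connected affinoid domain $\mathcal B$. Let $V_C\subset V^{\an}$ be the set of points with $\Phi\in\mathcal B$ and $(u,r):=(\trop(x),\trop(s))\in\mathcal N$.

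We claim that on $V_C$,
\begin{equation}\label{eqn:claim}
\max(|\alpha|,|\zeta|)=1,\qquad r=0,\qquad u\in C.
\end{equation}
These conditions are closed, so it suffices to check them on $\KK$-points. Let $\sigma$ and $\tau$ be the smallest cells containing $u$ and $u+p+r\eta$. They form an adjacent pair. Rescale $(\alpha,\zeta)$ to have norm one. By Lemma \ref{lem:red}, its reduction lies in $\sigma^\perp\times\tau^\perp$, where $\phi$ is injective. Hence $|\Phi|=\max(|\alpha|,|\zeta|)$. We may assume that $0\notin\Omega$, so this number is $1$.

The reduction of $\Phi$ now lies in $I_{\sigma\tau}\cap\Omega$. By the choice of $\Omega$, we get $(0,1)\in I_{\sigma\tau}$. This means that $m\in\sigma^\perp\cap\tau^\perp$. Choose $u'\in C$ with $u'\in\sigma$ and $u'+p\in\tau$. Then
\[
r=\langle m,u+p+r\eta\rangle-\langle m,u'+p\rangle-\langle m,u-u'\rangle=0.
\]
The segment from $u$ to $u'$ lies in $\sigma\cap(\tau-p)$, and therefore in $\Tan(p)$. So $u\in C$, which proves \eqref{eqn:claim}.

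\emph{Step 2: conservation of number.} By \eqref{eqn:claim}, $V_C$ is compact. It is also open in $\Phi^{-1}(\mathcal B)$, since it maps to the interior of $\mathcal N$. The analytification of an algebraic morphism has no boundary. Thus $V_C\to\mathcal B$ is proper. Moreover, $V_C$ is an open and closed subset of an affinoid domain in $V^{\an}$, because $V$ is affine. A proper morphism of affinoid spaces is finite \cite[Corollary 2.5.13]{Ber}.

The injectivity of $\phi$ shows that, at points of $V_C$, the differential of $1+\sum z_i$ on $X^\circ\times\Gm$ is nonzero. So $V_C$ is smooth of dimension $n+1$. Hence $V_C\to\mathcal B$ is finite and flat, and all its fibers have the same length.

\emph{Step 3: a general fiber.} Take $\omega\in\mathcal B(\KK)$ with general reduction $\bar\omega$. Then $\bar\omega\in I_{\sigma\tau}$ only if $I_{\sigma\tau}=\kk^{n+1}$, that is, only if $\dim\sigma+\dim\tau=n-1$. So each point of the fiber over $\omega$ lies over a vertex $u$ of $C$.

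Fix such a vertex, and let $\sigma=\sigma_u$ and $\tau=\tau_u$. By \eqref{eqn:claim}, the points over $u$ are the $R$-points of the system $\Phi=\omega$, written on the models of $t^uX^\circ$ and $t^{u+p}P$. We solve the reduction of this system. There is a unique $(\bar\alpha,\bar\zeta)\in\sigma^\perp\times\tau^\perp$ mapping to $\bar\omega$, and it is general. By \S\ref{sec:basics}, $\bar x$ then ranges over a reduced union of $g(\sigma)$ cosets of $T_\sigma$, and $\bar z$ ranges over a single coset of $T_\tau$. The remaining equation is $\bar z=\bar s^{\,\eta}\bar y_0\bar x$. The homomorphism
\[
T_\sigma\times T_\tau\times\Gm\to T,\qquad(a,b,s)\mapsto ab^{-1}s^\eta,
\]
is an \'etale isogeny of degree
\[
[\,\ZZ^n:N_\sigma+N_\tau+\ZZ\eta\,]=[\,m^\perp\cap\ZZ^n:N_\sigma+N_\tau\,].
\]
So the number of solutions over $\kk$ is the summand of \eqref{eqn:w} at $u$, and all of them are simple. By Hensel's lemma, each lifts to a unique simple solution over $R$. Therefore $V_C\to\mathcal B$ has degree $w(C)$, for every choice of $y_0$.

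\emph{Step 4: the fiber over $(0,1)$.} Suppose first that $X^*\cap T$ is a hypersurface. The curve $\{s^\eta y_0\ |\ |s|=1\}$ is a fiber of $U\to U'$. For general $y_0$, it meets $\mathcal D_C$ transversally in $\deg\mathcal D_C$ points, all lying in $D^\circ$. At these points $\gamma=[m]$, so $\sum z_i\eta_i\neq0$. By Lemma \ref{lem:contact}, they make up the fiber of $V_C$ over $(0,1)$. This fiber is reduced, as $W\to X^*$ is an isomorphism over $D^\circ$. Hence $\deg\mathcal D_C=w(C)$. The claim about $D_C$ is Lemma \ref{lem:contact}.

If $X^*\cap T$ is not a hypersurface, then the curve misses it for general $y_0$. So $w(C)=0$. Then $V_C$ is empty for every $y_0$, and so $D_C$ is empty.
\end{proof}

\section{Lifting}\label{sec:lift}

\subsection{Intersecting sheets}\label{sec:inter}

\begin{prop}\label{prop:inter}
Let $C_1,\ldots,C_j$ be simple components of $\Tan(p)$, bounded or not. Let $Y$ and $\mu$ be as in Theorem \ref{thm:lift}. Then $Y^{\an}\cap\mathcal D_{C_1}\cap\cdots\cap\mathcal D_{C_j}$ is finite, of length $\mu\prod_a\deg\mathcal D_{C_a}$. Each of its points is a hyperplane tangent to $X$ at $j$ linearly independent points.
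\end{prop}
\begin{proof}
Consider
\[
\pi:\init_pY\to\Gm^j,\qquad y\mapsto(y^{m_1},\ldots,y^{m_j}).
\]
The tropicalization of $\init_pY$ is the star of $\trop(Y)$ at $p$, which meets $\bigcap_am_a^\perp$ only at the origin. By the valuative criterion, $\pi$ is proper, and hence finite. In particular, the $m_a$ are linearly independent. Since $\init_pY$ is smooth of dimension $j$, the map $\pi$ is flat. Its degree is $\mu$, by the push-forward formula for tropical multiplicities \cite{ST}.

By Proposition \ref{prop:eq}, each $\bar G_{C_a}$ is a polynomial in $y^{m_a}$ with nonzero roots. So the common zero scheme of these polynomials on $\init_pY$ is finite, of length $\mu\prod_a\deg\mathcal D_{C_a}$. They form a regular sequence at each of its points.

Let $\mathcal A$ be the completed coordinate ring of the closure of $t^pY$ in $T_R$. It is flat over $R$. By the fiberwise criterion for flatness, applied modulo each power of $t$, the quotient $\mathcal A/(G_{C_1},\ldots,G_{C_j})$ is flat over $R$. It is finite, because it is topologically of finite presentation and has finite reduction. So it is a free $R$-module, and its generic fiber has the length found above. That generic fiber is the intersection in the statement.

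Let $y$ be a point of the intersection. Lemma \ref{lem:contact} gives points of tangency $x^{(a)}$ with $\gamma(x^{(a)},y)=[m_a]$. The coordinatewise products $x^{(a)}y$ are linearly independent, because their reductions are. So the $x^{(a)}$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Combine Propositions \ref{prop:weight} and \ref{prop:inter}. For the last statement take $Y=T$, so that $\mu=|\det(m_1,\ldots,m_n)|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:severi}]
Let $X$ be the toric variety of $A$. Then $\trop(X)$ is a single cell $\sigma\cong\RR^r$, with $g(\sigma)=1$. A hyperplane is tangent at $x\in X^\circ$ exactly when the corresponding Laurent polynomial is singular at $x$. The set $\trop(X)\cap\Lambda_p$ is the tropical hypersurface defined by $p$. If $u$ is dual to the cell $S$, then $L_u^\perp$ is the space of affine relations on $S$.

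It follows that the cell dual to a separated circuit $Z$ is a bounded simple component, with normal $m_Z$. Its vertices $u$ are dual to the maximal cells $S\supset Z$. The group $(m_Z^\perp\cap\ZZ^n)/N_{\tau_u}$ consists of the integer-valued affine functions on $S$ modulo constants, so it is dual to $\ZZ(S-S)$. The subgroup $N_\sigma$ is dual to $\ZZ^r$. Hence the index in \eqref{eqn:w} is $[\ZZ^r:\ZZ(S-S)]$, and Theorem \ref{thm:lift} applies.
\end{proof}

\subsection{Transverse crossings}\label{sec:conj}
Let $X$ be a smooth hypersurface. Call an $n$-tangent hyperplane $H$ \emph{ordinary} if $X\cap H$ has exactly $n$ singular points, all of them nodes, and they are linearly independent. At a node $x$, the map $W\to(\PP^n)^*$ is an immersion, and the tangent space of the resulting branch is the hyperplane dual to $x$. So $X^*$ has exactly $n$ branches at an ordinary $H$, and they are smooth and transverse.

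\begin{lemma}\label{lem:general}
For $d\geq3$, there is a dense Zariski open set of smooth hypersurfaces of degree $d$ for which every hyperplane tangent at $n$ linearly independent points is ordinary. For $d\geq2n-1$, it can be chosen so that every $n$-tangent hyperplane is ordinary.
\end{lemma}
\begin{proof}
A smooth plane cubic has no bitangents, so assume $(n,d)\neq(2,3)$. Consider the tuples $(f,H,x^{(1)},\ldots,x^{(n)})$ where the points are linearly independent and $f|_H$ is singular at each of them. In coordinates on $H$ for which these are the coordinate points, the condition is that all exponents in $f|_H$ are at most $d-2$. These are $n^2$ independent linear conditions on $f$. The choices of $H$ and the points form an irreducible variety of dimension $n^2$. So the tuples form an irreducible variety of the same dimension as the space of all $f$. It suffices to show that $H$ is ordinary for a general tuple.

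If $d\geq4$, the base locus of the allowed monomials is the set of coordinate points, and the quadratic part at each of them is arbitrary. So Bertini's theorem applies. If $d=3$, then $f|_H$ is a general combination of squarefree monomials in $n\geq3$ variables. The base locus is the union of the coordinate lines, and along these $f|_H$ is smooth away from the coordinate points. At a coordinate point, the Hessian is a general symmetric matrix of size $n-1\geq2$ with zero diagonal, which is invertible.

If $d\geq2n-1$, then double points at any $n$ distinct points of $H$ impose independent conditions. So the variety of tuples remains irreducible, of the same dimension, when the points are only required to be distinct.
\end{proof}

Now let $X$ be general, and let $H$ lie on $n$ simple sheets with independent normals. By Proposition \ref{prop:inter} and Lemma \ref{lem:general}, $H$ is ordinary. Different sheets share no branch. This gives the following.

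\begin{lemma}\label{lem:distinct}
In this situation, $H$ lies on no further sheet, and it has multiplicity one in the intersection of the $n$ given sheets.\qed
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
All components of $\Tan(p)$ are simple. By Corollary \ref{cor:local}, $w_a$ is the sum of $\deg\mathcal D_C$ over the components $C$ with normal $\pm m_a$. Apply Proposition \ref{prop:inter}, with $Y=T$, to each choice of one such component for every $a$. The lengths add up to $k$. If $X$ is a general hypersurface, then Lemma \ref{lem:distinct} shows that these intersections are reduced and pairwise disjoint.
\end{proof}

\section{Hypersurfaces}\label{sec:hyp}

\subsection{Level cells}
In this section, $X$ is a hypersurface with Newton polytope $d\Delta$, each of whose initial forms is supported on the vertices of a simplex. Such an $X$ is sch\"on. We do not require the simplices to be unimodular. There are at most $d^n$ vertices of $\trop(X)$. All implied constants depend only on $n$.

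A \emph{root} is a covector $u\mapsto u_i-u_j$, where $i\neq j$ lie in $\{0,\ldots,n\}$.

\begin{lemma}\label{lem:level}
For a root $m$ and $c\in\RR$, at most $d^{n-1}$ vertices $v$ of $\trop(X)$ satisfy $\langle m,v\rangle=c$.
\end{lemma}
\begin{proof}
Restrict the tropical polynomial of $X$ to the hyperplane $\langle m,u\rangle=c$. The Newton polytope of the restriction is the image of $d\Delta$ in $\RR^n/\RR m$, which has normalized volume $d^{n-1}$. Each vertex of $\trop(X)$ on the hyperplane is a vertex of the restricted tropical hypersurface. Distinct vertices are therefore dual to distinct maximal cells in a lattice subdivision of this polytope.
\end{proof}

Let $v$ be a vertex, dual to the simplex $S$, and let $m$ be a root. Write $m$ as a combination of the vertices of $S$ with coefficients summing to zero. This expression is unique, so its support $E$ is the smallest face of $S$ parallel to $m$. The \emph{level cell} $\sigma(v,m)$ is the cell of $\trop(X)$ dual to $E$. It contains $v$, and $m$ is constant on it.

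\begin{lemma}\label{lem:cell}
Every cell $\sigma$ that meets $\sigma(v,m)$, and on which $m$ is constant, is a face of $\sigma(v,m)$.
\end{lemma}
\begin{proof}
Let $E'$ be dual to $\sigma$. Then $E'$ is parallel to $m$, and $E$ and $E'$ are faces of a common simplex. The smallest face of that simplex parallel to $m$ is $E$. So $E\subset E'$.
\end{proof}

\subsection{Hyperplanes through vertices}
Call an $n$-tuple of vertices $(v_1,\ldots,v_n)$ \emph{good} if the following hold.
\begin{enumerate}
\item Exactly one tropical hyperplane $\Lambda_p$ contains all the $v_a$.
\item Each $v_a$ lies in the relative interior of a facet of $\Lambda_p$, and the roots $m_a$ normal to these facets form a lattice basis.
\item The component $C_a$ of $\Tan(p)$ containing $v_a$ is simple with normal $m_a$, and lies in $\sigma(v_a,m_a)$.
\end{enumerate}

\begin{prop}\label{prop:good}
Let $\mathcal V$ be a set of vertices, all of whose level cells have at most $M$ vertices. Then all but $O(Md^{n^2-1})$ of the tuples in $\mathcal V^n$ are good.
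\end{prop}
\begin{proof}
First discard the tuples satisfying a relation $\sum_{a\in I}\langle r_a,v_a\rangle=0$, where $I\neq\emptyset$ and the $r_a$ are roots. There are $O(1)$ such relations. In each, once all vertices but one are fixed, Lemma \ref{lem:level} leaves at most $d^{n-1}$ choices for the last. So we discard $O(d^{n^2-1})$ tuples.

Take a remaining tuple. By the tropical Cramer rule \cite[\S5]{RST}, some $\Lambda_p$ contains it. Let $\tau_{J_a}$ be the smallest cone containing $v_a+p$. Form the bipartite graph joining $a\in\{1,\ldots,n\}$ to $i\in\{0,\ldots,n\}$ when $i\in J_a$. If it had a cycle, then summing the equations $(v_a+p)_i=(v_a+p)_{i'}$ along the cycle would cancel $p$ and give a discarded relation. So the graph is a forest on $2n+1$ nodes with at least $2n$ edges. Hence it is a tree, and $\#J_a=2$ for all $a$.

The pairs $J_a$ thus form a spanning tree on $\{0,\ldots,n\}$, so the corresponding roots $m_a$ are a lattice basis. This proves (2). The tree determines $p$ through the equations
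\begin{equation}\label{eqn:p}
\langle m_a,p\rangle=-\langle m_a,v_a\rangle,
\end{equation}
so there are finitely many possible $p$. They form the solution set of a system of tropical linear equations, which is tropically convex and hence connected. This proves (1).

For (3), consider the convex set $C'=\sigma(v_a,m_a)\cap(\tau_{J_a}-p)$. It contains $v_a$, and $m_a\in L_u^\perp$ for all $u\in C'$. Suppose that $L_u=m_a^\perp$ for all $u\in C'$. If $u'\in\Tan(p)$ is close to $u\in C'$, then $L_{u'}\supset L_u$, so $L_{u'}=m_a^\perp$. Hence $\tau_{u'}\subset\tau_{J_a}$, and $\sigma_{u'}\subset\sigma(v_a,m_a)$ by Lemma \ref{lem:cell}. So $u'\in C'$. Thus $C'$ is a component of $\Tan(p)$, and (3) holds for this $a$.

If (3) fails, there are therefore an index $a$, a face $\sigma$ of $\sigma(v_a,m_a)$, and a cone $\tau\subset\tau_{J_a}$, such that $\sigma$ meets $\tau-p$ and $\dim(\sigma^\perp\cap\tau^\perp)\geq2$. We count these tuples.

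There are $O(1)$ choices for the tree, for $a$ and for $\tau$. There are at most $d^n$ choices for $v_a$, and then at most $2^nM$ for $\sigma$. Given these, fix $\xi\in\sigma^\perp\cap\tau^\perp$ not proportional to $m_a$. Write $\xi=\sum_b\xi_bm_b$, and choose $b_0\neq a$ with $\xi_{b_0}\neq0$. Since $\sigma$ meets $\tau-p$, equation \eqref{eqn:p} gives
\[
\sum_b\xi_b\langle m_b,v_b\rangle=-\langle\xi,p\rangle=\langle\xi,\sigma\rangle,
\]
and the right side is already fixed. Choose the $n-2$ vertices other than $v_a$ and $v_{b_0}$ freely. Then $\langle m_{b_0},v_{b_0}\rangle$ is determined, and Lemma \ref{lem:level} applies. In total there are
\[
O(d^n\cdot M\cdot d^{n(n-2)}\cdot d^{n-1})=O(Md^{n^2-1})
\]
such tuples.
\end{proof}

\subsection{Putting it all together}\label{sec:proofs}

\begin{lemma}\label{lem:upper}
A smooth hypersurface $X$ of degree $d$ has at most $d^{n^2}/n!$ ordinary $n$-tangent hyperplanes.
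\end{lemma}
\begin{proof}
By the Lefschetz principle we may work over $\CC$. Translate $X^*$ by $n$ general projective transformations close to the identity. By Kleiman's transversality theorem, the translates meet transversally in $(\deg X^*)^n\leq d^{n^2}$ points. Near an ordinary hyperplane, each of the $n!$ ways of taking a different branch from each translate gives one of these points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
An unbounded level cell is dual to a face of the triangulation in the boundary of $d\Delta$. There are $O(d^{n-1})$ such faces. So the set $\mathcal V$ of vertices whose level cells are all bounded omits $O(Md^{n-1})$ vertices. Goodness does not depend on the order of a tuple, and the entries of a good tuple are distinct. By Proposition \ref{prop:good}, the number of good $n$-element subsets of $\mathcal V$ is at least
\begin{equation}\label{eqn:count}
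d^{n^2}/n!-O(Md^{n^2-1}).
\end{equation}

Group these subsets according to $p$ and the set $\{C_1,\ldots,C_n\}$. Each vertex of $\trop(X)$ in $C_a$ contributes $1$ to $w(C_a)$. So a group contains at most $\prod_aw(C_a)$ subsets. By Theorem \ref{thm:lift} and Lemma \ref{lem:distinct}, the set $D_{C_1}\cap\cdots\cap D_{C_n}$ consists of exactly $\prod_aw(C_a)$ hyperplanes, and different groups give disjoint sets.

We can therefore map the good subsets of $\mathcal V$ injectively to $n$-tangent hyperplanes with the required tropicalizations. By Lemmas \ref{lem:general} and \ref{lem:upper}, each side of the correspondence has at most $d^{n^2}/n!$ elements. Comparing with \eqref{eqn:count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
The hyperplanes $a_i\in\ZZ$ and $a_i-a_j\in\ZZ$ cut $\RR^n$ into unimodular simplices. This triangulation is induced by the heights $\sum_ia_i^2+\sum_{i<j}(a_i-a_j)^2$ on $\ZZ^n$. Since $\mathrm{SL}_n(\ZZ)$ is Zariski dense in $\mathrm{SL}_n$, we can move it by a lattice automorphism so that no facet of any simplex is parallel to a root. Fix one such automorphism for each $n$.

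Restrict the resulting heights to $d\Delta\cap\ZZ^n$. Perturb them slightly and generically in $\QQ$, and scale them to be integers. They induce a triangulation of $d\Delta$ that retains the $d^n-O(d^{n-1})$ original simplices contained in $d\Delta$. The polynomials over $F((t))$ whose coefficients have these valuations are Zariski dense. So we may choose one defining a general hypersurface $X$. We work in $\KK=\overline F((t^\RR))$.

Let $\mathcal V$ be the set of vertices dual to the retained simplices. Every level cell of a vertex in $\mathcal V$ is that vertex itself. By Proposition \ref{prop:good} with $M=1$, there are $N=d^{n^2}/n!-O(d^{n^2-1})$ good subsets of $\mathcal V$. For each of them, $C_a=\{v_a\}$ and $w(C_a)=1$. By Theorem \ref{thm:lift}, a unique hyperplane tropicalizes to $\Lambda_p$ and is tangent over every $v_a$. It is ordinary, so it has exactly one point of tangency over each $v_a$, and no others. In particular, the $N$ hyperplanes are distinct.

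These hyperplanes and points are algebraic over $F((t))$. The absolute Galois group of $F((t))$ preserves valuations, so by uniqueness it fixes each of them. Now consider the $F$-variety parametrizing a general hypersurface together with $N$ distinct $n$-tangent hyperplanes and their points of tangency. We have found an $F((t))$-point on it. Since $F$ is large, it has an $F$-point. Lemmas \ref{lem:general} and \ref{lem:upper} bound the total number of $n$-tangent hyperplanes of the resulting hypersurface.
\end{proof}

\section{Future Directions}\label{sec:future}

\subsection{Exact counts}
Theorem \ref{thm:lift} counts hyperplanes whose points of tangency lie over distinct simple components with independent normals. It does not count those with two points of tangency over one component, or those involving a component that is not simple. Both kinds are needed for an exact tropical count of all multitangents. For plane curves they are analyzed in \cite{LM}. We do not have a formula for them in higher dimensions.

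\subsection{Large level cells}
Theorem \ref{thm:corr} gives no information when $M$ is comparable to $d$, which can happen for $n\geq3$. We expect the asymptotic bijection to hold for every smooth tropical hypersurface. A proof along these lines would need a bound on the number of lifts lost at a non-simple point. It would also need an extension of \eqref{eqn:w} to unbounded components.

\end{document}
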